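# Stable mobile breathers in the forced and damped Frenkel–Kontorova chain at arbitrarily weak coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mobile discrete breathers of the Frenkel–Kontorova chain with damping and a uniform sinusoidal force have been known from simulations, at couplings between about 0.5 and 1. We prove that this equation has mobile breathers and that they attract open sets of initial conditions. For every sufficiently large integer $q$ we find parameters at which the infinite chain has an exact, exponentially localized, stable solution that advances one site every $q$ periods of the force. Mobile attractors persist on an open neighborhood of these parameters. The coupling decreases as $q^{-2}$, so mobility requires no minimum coupling. The parameters and the profile are explicit to leading order. The motion is a relay in which each oscillator makes one large excursion, which launches the next oscillator and almost stops the previous one.

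## I. INTRODUCTION

The existence of pinned discrete breathers is well understood. They can be continued from the uncoupled limit in Hamiltonian networks [1] and in forced and damped ones [2]. This method does not apply directly to moving breathers, because nothing propagates in an uncoupled lattice. In Hamiltonian Klein–Gordon chains, center manifold theory gives travelling breathers, but in general with small tails that do not decay [3].

Marín, Falo, Martínez and Floría [4] found numerically that the forced and damped Frenkel–Kontorova chain has mobile breathers which are attractors, for couplings $0.5\lesssim C\lesssim0.96$. Later simulations extended this picture [5] and found states whose velocity is locked to the force [6]. Related states have been computed in optical lattices [7,8] and observed in electrical ones [9]. To our knowledge, neither the existence nor the stability of a mobile breather has been proved for the equation of Ref. [4], at any parameter values. We prove both here, and show that such attractors occur at arbitrarily small coupling.

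Several ideas are borrowed. The reduction of weak coupling to instantaneous kicks near a saddle-node comes from neural modelling [10]. Our energy balance is a discrete version, with gain, of the quadratic radiation loss that makes embedded solitons semistable [11]. Treating a lattice wave as a fixed point of evolution followed by a shift is standard [6,12], and so are norms that discount whatever the wave leaves behind [13].

Section II states the result and derives a normal form near the fold of the uniform response. Section III computes the map that advances the excitation by one site. Section IV constructs the breather and controls its tails, and Section V proves stability. Section VI discusses the scope of the result.

## II. MODEL AND NORMAL FORM

### A. Statement of the result

We consider
$$\ddot u_j+\alpha\dot u_j+\sin u_j=C(u_{j+1}-2u_j+u_{j-1})+F\cos\omega t,\qquad j\in\mathbb Z. \tag{1}$$
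This is the equation of Ref. [4], with displacements and force multiplied by $2\pi$ and the time origin shifted. Let $t_b=2\pi/\omega$. Distances between states are measured in the supremum norm of positions and velocities.

Let $u_\infty(t)$ be a uniform $t_b$-periodic solution. A *mobile breather* of velocity $v_b\ne0$ is a solution whose distance from $u_\infty$ is bounded away from zero and which satisfies, for some $K,\xi>0$ and all $j,t$,
$$|u_j-u_\infty|+|\dot u_j-\dot u_\infty|\le Ke^{-\xi|j-v_bt|}. \tag{2}$$
It is *$q$-locked* if $u_{j+1}(t+qt_b)=u_j(t)$. For $k>1/\sqrt3$ define
$$T_0(k)=\int_0^\infty\frac{dX}{\sqrt{k^2-X^2+2X^3/3}} .$$

**Theorem.** *Fix $k_0>1/\sqrt3$ and then a sufficiently small $G>0$. For every sufficiently large integer $q$, put $\beta=[T_0(k_0)/2\pi q]^{1/3}$. There are parameters*
$$\omega=1-3\beta+O(\beta^2),\quad F=16\beta^{3/2}[1+O(\beta)],\quad C=\frac{k_0+o(1)}{12\pi}\beta^6,\quad \alpha=\frac{G\beta^{13}}{432\pi} \tag{3}$$
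*with the following properties.*

*(a) Equation (1) has a $q$-locked mobile breather. With $t_j=t_0+jqt_b$ for a suitable $t_0$, and uniformly in $j$ and $t$,*
$$u_j(t)=4\sqrt\beta\,\mathrm{Re}\left\{\left[1+\frac1{[\beta(t-t_j)+i/2]^2}\right]e^{-i\omega t}\right\}+o(\sqrt\beta). \tag{4}$$

*(b) This breather is Lyapunov stable, and every solution starting close enough to it converges exponentially to a $q$-locked mobile breather. The limit is the breather itself, unless it lies in a smooth one-parameter family of $q$-locked breathers of the same equation. In that case the limit is a member of the family.*

*(c) For all $(\alpha,F,\omega,C)$ in an open neighborhood of (3), a nonempty open set of initial conditions converges exponentially to mobile breathers with a common velocity close to $1/qt_b$.*

### B. Averaging

The energy $\mathsf E$ and action $I$ of a free pendulum satisfy $dI/d\mathsf E=1+\mathsf E/8+9\mathsf E^2/256+\cdots$, by the usual expansion of the period. Hence
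$$\mathsf E=I-I^2/16-I^3/256+O(I^4).$$
Take analytic canonical Birkhoff coordinates $a=u+i\dot u+\cdots$, with $I=|a|^2/2$, that respect oddness and time reversal. Set
$$a_j=4\sqrt\beta A_je^{-i\theta},\quad \theta=\omega t,\quad \tau=\beta t,\quad \omega=1-\beta\delta,\quad C=2\beta c,\quad \alpha=2\beta\gamma .$$
Write the force as $8\beta^{3/2}\mathrm{Re}(fe^{-i\theta})$. We allow $f$ to be complex, since its phase only shifts the time origin. For some real constants $\mu,\mu'$, whose values will not matter, $U=u/(4\sqrt\beta)$ is
$$U=\mathrm{Re}[B(A)e^{-i\theta}+\mu'\beta A^3e^{-3i\theta}]+O(\beta^2),\qquad B(A)=A(1+\mu\beta|A|^2).$$

In any canonical coordinates on a site, friction has divergence $-\alpha$. It is therefore the radial field $-\alpha a/2$ plus a Hamiltonian field. With $\nabla_j=\partial_{\mathrm{Re}A_j}+i\partial_{\mathrm{Im}A_j}$, Eq. (1) becomes $dA_j/d\tau=-i\nabla_j\mathcal H-\gamma A_j$, where
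$$\mathcal H=\sum_j\Big[\tfrac\delta2|A_j|^2-\tfrac14|A_j|^4-\tfrac\beta8|A_j|^6-2U_j\mathrm{Re}(fe^{-i\theta})+c(U_{j+1}-U_j)^2+O(\beta^2)+O(\gamma)\Big].$$
The two error terms are on-site.

Call a map $V$ on a ball of $\ell^\infty$ *local* if it commutes with the shift, extends holomorphically to a complex ball, and satisfies there
$$|V_j(A)-V_j(A')|\le K_\nu\sum_le^{-\nu|j-l|}|A_l-A_l'|\qquad\text{for every }\nu .$$
Throughout, real and imaginary parts are complexified separately. Analytic fields of finite range are local. On slightly smaller balls, locality is preserved by composition, by short-time flows and, through Cauchy's formula, by differentiation along a local field.

Since $d\theta/d\tau=\omega/\beta$, we can apply the usual averaging steps [14] on a fixed large ball. Each step is the time-one flow of $\beta^n\mathcal G$, where $\mathcal G$ is a finite-range Hamiltonian of zero mean in $\theta$. The commutator of its field with the radial field is again Hamiltonian and of finite range, so the form of the equation is preserved. After finitely many steps, and up to a local remainder $O(\beta^{24})$, the Hamiltonian is autonomous and has some finite range $d$:
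$$\bar{\mathcal H}=\sum_j\Big[\bar h(A_j)+\tfrac c2|B(A_{j+1})-B(A_j)|^2+O(c\beta^2+c^2\beta+\gamma)\Big],$$
$$\bar h=\tfrac\delta2|A|^2-\tfrac14|A|^4-\tfrac\beta8|A|^6-\mathrm{Re}[\bar fB(A)]+O(\beta^2). \tag{5}$$
Here $\bar h$ is independent of $c$ and $\gamma$. For real $f$ it is even in $\mathrm{Im}A$, by reversibility.

To check that no other terms of order $\beta$ occur, note that at $\beta=\gamma=0$ the oscillating part of $\mathcal H$ is
$$-\sum_j\mathrm{Re}(fA_je^{-2i\theta})+\tfrac c2\sum_j\mathrm{Re}[(A_{j+1}-A_j)^2e^{-2i\theta}].$$
The first sum generates uniform translations. Its Poisson brackets with itself at other phases are therefore constant, and its brackets with the second sum vanish.

We now choose
$$\varepsilon=\beta^2,\qquad c=\frac{k\varepsilon^3}{24\pi\beta},\qquad \gamma=\frac{G\varepsilon^6}{864\pi}, \tag{6}$$
with $k$ near $k_0$. In particular $c=O(\beta\varepsilon^2)$.

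We fix $f$ by requiring a uniform periodic solution $A_\infty=1+\tilde A(\theta)$, with $\tilde A$ of zero mean. If $V$ is the vector field on uniform states, the conditions are $\langle V\rangle=0$ and $\tilde A=(\beta/\omega)\partial_\theta^{-1}(V-\langle V\rangle)$. At $\beta=0$ they have the nondegenerate solution $f=\delta-1$, $\tilde A=0$. The implicit function theorem gives $\tilde A=O(\beta^{24})$ and $f=f_0+O(c\beta^2)$, where $f_0$ is the real value for which $\nabla\bar h(1)=0$. This solution defines $u_\infty$.

For $z_j=x_j+iy_j=A_j-A_\infty$ we obtain the exact equations
$$\frac{dz_j}{d\tau}=-i\nabla_jH-\gamma z_j+\rho_j(z,\theta),\qquad H=\sum_j[h(z_j)+cW(z_j,\dots,z_{j+d})], \tag{7}$$
$$W=\tfrac12|B(1+z_{j+1})-B(1+z_j)|^2+O(\beta^2|z|^2). \tag{8}$$
The remainder satisfies $\rho(0,\theta)=0$, and $\rho$ and $\partial_\theta\rho$ are local with constants $O(\varepsilon^{12})$. Everything is analytic in $k$. The function $h$ is even in $y$, and
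$$h=y^2+\tfrac12(\delta-3)|z|^2-x|z|^2-\tfrac14|z|^4+O(\beta|z|^2).$$
Its $x^2$ coefficient vanishes at a value $\delta_\beta=3+O(\beta)$, which is the fold of the uniform response. We take $\delta=\delta_\beta+\varepsilon^2/2$. Then
$$h=h_0+\varepsilon^2\big[\tfrac14|z|^2+O(\beta|z|^2)\big], \tag{9}$$
where $h_0$ is the Hamiltonian at the fold.

### C. The homoclinic loop

Write $z=re^{i\varphi}$ and $w=|1+z|^2-1=2x+r^2$. Since $x=(w-r^2)/2$, the explicit part of (5) is a polynomial in $w$ and $r^2$. The equilibrium condition removes the term linear in $w$, and the fold condition fixes the ratio of the coefficients of $r^2$ and $w^2$. Using $f_0=2+O(\beta)$, we get
$$h_0=[1+O(\beta)]\big(r^2-\tfrac14w^2-\tfrac\beta8w^3+\mu\beta wr^2\big)+O(\beta^2r^2), \tag{10}$$
with a constant prefactor.

The function $\Psi(r,\varphi)=h_0/r^2=1-(\cos\varphi+r/2)^2+O(\beta)$ is analytic, even in $\varphi$, and vanishes at $(0,0)$. By the implicit function theorem it vanishes on a curve
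$$r=r_\beta(\varphi)=2(1-\cos\varphi)[1+O(\beta)].$$
This is a homoclinic loop of $h_0$. Its angular velocity is $\Omega=-r^{-1}\partial_rh_0$. At $\beta=0$ we have $\Omega=r$, and the loop is the cardioid $z=(\tau+i/2)^{-2}$.

We need the total impulse that the loop delivers to a neighbor. On the loop, Eq. (10) and $\partial_rw=w/r+r$ give
$$w=2r+(2\mu-1)\beta r^2+O(\beta^2r),\qquad \Omega=[1+O(\beta)]\,r\,[1+\beta r+O(\beta^2)],$$
again with a constant prefactor. Also
$$\mathrm{Re}[B(1+z)-B(1)]=r\big[(1+\mu\beta)\cos\varphi+2\mu\beta(1+r\cos\varphi)+O(\beta^2)\big].$$
The imaginary part is odd in $\varphi$. Since $\int_0^{2\pi}r_\beta\cos\varphi\,d\varphi=-2\pi+O(\beta)$, the terms in $\mu$ cancel on integration, and
$$\int_0^{2\pi}\frac{B(1+z)-B(1)}{\Omega}\,d\varphi=2\pi\beta+O(\beta^2),\qquad \int_0^{2\pi}r_\beta^2\,d\varphi=12\pi+O(\beta). \tag{11}$$
The impulse vanishes in the cubic approximation. It is produced by the $I^3$ term of the pendulum energy.

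## III. THE STEP MAP

### A. Definition and limit

Near $z=0$ we use the variables
$$x_j=\varepsilon^2X_j/6,\qquad y_j=\varepsilon^3Y_j/12,\qquad p_j=(X_j,Y_j),\qquad s=\varepsilon\tau .$$
The force has period $s_b=2\pi\beta^3/\omega$ in $s$. For bounded $p_j$,
$$h=\frac{\varepsilon^6}{72}\big[e(p_j)+O(\beta|p_j|^2)\big],\qquad e=\tfrac12Y^2+\tfrac12X^2-\tfrac13X^3. \tag{12}$$
Let $\Phi_s$ be the flow of $X'=Y$, $Y'=-X+X^2$. Its well has barrier $e=1/6$. Put $\kappa=(0,k)$. A point $p$ near $\kappa$ crosses the barrier and reaches $X=+\infty$ in a finite time $T_0(p)$, with $T_0(\kappa)=T_0(k)$. For $E>1/6$, let $\zeta(s,E)$ be the solution of energy $E$ that comes from $X=+\infty$ at $s=0$.

Fix a large $M$. The *outgoing* and *incoming* sections of a site are the pieces of the lines $Y=2MX$ and $Y=-2MX$ near $X=6M^2$. They are transverse to $\Phi$, and $e$ is a coordinate on each.

A step starts at time $s=\sigma$, with site 0 on its incoming section. We write the state as $p=(\dots,p_{-1},E,p_1,\dots)$, where $E=e(p_0)$. The step has two stages:

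- In the *slow stage*, site 1 travels from near $\kappa$ to its outgoing section.
- In the *loop stage*, it follows the homoclinic loop to its incoming section.

Let $T(\sigma,p,k)$ be the duration of the step in $s$. Let $Q(\sigma,p,k)$ be the final state, with all labels lowered by one.

We will show that $T$ is close to $T_0=T_0(p_1)$ and that $Q$ is close to the map $Q^0:p\mapsto p^+$ given by
$$\begin{aligned}
p_1^+&=\Phi_{T_0}(p_2)+\kappa,\qquad p_{-1}^+=\zeta(T_0,E)+\kappa,\\
p_j^+&=\Phi_{T_0}(p_{j+1})\qquad(|j|\ge2),\\
E^+&=E+e(p_1)+e(p_2)+G-e(p_1^+)-e(p_{-1}^+).
\end{aligned}\tag{13}$$
In words, the loop kicks both neighbors by $\kappa$ and adds $G$ to the energy.

If $p_1=\kappa$ and $p_j=0$ for $j\ge2$, these values are reproduced, and
$$E^+=E+G-R(E),\qquad R(E)=e\big(\zeta(T_0(k),E)+\kappa\big).$$
Time reversal gives $\zeta(T_0(k),k^2/2)=-\kappa$. Moreover $\partial_E\zeta\ne0$, because $e(\zeta)=E$. Thus $R$ has a nondegenerate minimum, equal to zero, at $E=k^2/2$.

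For small $G$, which we take below $1/100$, there is therefore an $E_*>k^2/2$ with
$$R(E_*)=G,\qquad 0<R'(E_*)<1 .$$
This gives a fixed point $p^*(k)$ of $Q^0$. Its wake,
$$p^*_{-n}=\Phi_{(n-1)T_0}\big(\zeta(T_0,E_*)+\kappa\big),\qquad n\ge1,$$
lies on the small closed curve $e=G$. We will use the bounds
$$\tfrac13|p_j|^2\le e(p_j)\le\tfrac23|p_j|^2,\qquad p_j\cdot\nabla e\ge\tfrac12|p_j|^2\qquad\text{for }|p_j|\le\tfrac12 . \tag{14}$$

Introduce the norm and the convex complete set
$$\|v\|=\sup_j\Lambda^j|v_j|,\qquad \mathcal D=\{p:\ \|p-p^*(k_0)\|\le\eta,\ \ |p_j|\le\tfrac14\text{ for }j<0\}.$$
Each row of $DQ^0$ has at most three nonzero blocks, and these are uniformly bounded. They are of three kinds:

- Blocks that couple a site to sites ahead of it contribute $O(1/\Lambda)$ to the operator norm.
- The blocks $\partial p_j^+/\partial p_1=O(|p_{j+1}|)$, for $j\ge1$, contribute $O(\eta)$.
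- The remaining entry is $\partial E^+/\partial E=1-R'(E_*)+O(\eta+|k-k_0|)$.

We can thus fix a large $\Lambda$, a small $\eta$, a compact interval $J$ around $k_0$, and $L<1$, such that $p^*(k)\in\mathcal D$ and
$$\|DQ^0\|\le L,\qquad \|Q^0(p)-p^*(k_0)\|\le L\eta\qquad\text{on }\mathcal D\times J. \tag{15}$$

From now on $o(1)$ denotes a quantity that vanishes when first $\beta\to0$ and then $M\to\infty$.

**Lemma 1.** *On $\mathbb R\times\mathcal D\times J$, the differences $T-T_0(p_1)$ and $Q-Q^0$ are uniformly $o(1)$, together with their first derivatives in $(\sigma,p,k)$. States are measured in $\|\cdot\|$. Sites $j\le-d-1$ satisfy $|p_j|\le1/2$ throughout the step.*

The next two subsections prove this lemma.

### B. The slow stage

For fixed $M$, all $p_j$ are bounded in this stage. By (6), (7) and (12),
$$dp_j/ds=(Y_j,\,-X_j+X_j^2)+\beta\mathcal N_j(p,k,s).$$
The field $\mathcal N$ and its derivatives in $k$ and $s$ vanish at $p=0$ and are local, with constants independent of $\beta$. Their Jacobians are therefore bounded both in $\ell^\infty$ and in $\|\cdot\|$. Gronwall's inequality, applied to the solution and to the variational equation, shows that the stage converges in $C^1$ to the uncoupled one as $\beta\to0$.

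Let $X_M(E)$ be the position on a section at energy $E$. The time of flight between the section and infinity is
$$t_M(E)=\int_{X_M(E)}^\infty(2E-X^2+2X^3/3)^{-1/2}dX .$$
It is $O(1/M)$, together with its derivative. The uncoupled stage lasts $T_M=T_0(p_1)-t_M(e(p_1))$. It takes site 0 to $\zeta(T_M+t_M(E),E)$, conserves the energy of site 1, and applies $\Phi_{T_M}$ to the other sites.

As $M\to\infty$ this map converges in $C^1$ to the same expressions with $t_M=0$. In particular its derivatives are bounded uniformly in $M$. By (14), its sites $j<0$ stay in $|p_j|\le\sqrt2/4$.

### C. The loop stage

Lower the labels now, so that the active site is $z_0=re^{i\varphi}$. We use $\varphi$ as independent variable. It runs from $\arctan M\varepsilon$ to $2\pi-\arctan M\varepsilon$, and on this interval $r_\beta\ge M^2\varepsilon^2/2$. Constants below are independent of $M$ unless marked otherwise.

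*Removing the kick.* For $j\ne0$, let $g_j(z_0)$ be $-i\nabla_j\sum W$, evaluated with all sites other than 0 at $z=0$. It is $O(|z_0|)$, and it vanishes for $|j|>d$. Define
$$b_j(\varphi)=\int_0^\varphi\frac{g_j(r_\beta e^{i\varphi'})}{\Omega}\,d\varphi' .$$
The integrand is bounded. Equations (8) and (11) give
$$b_{\pm1}(2\pi)=2\pi i\beta+O(\beta^2),\qquad b_j(2\pi)=O(\beta^2)\quad(|j|\ge2). \tag{16}$$
Write $z_j=\tilde z_j+cb_j(\varphi)$, and let $\tilde p_j$ be the scaled form of $\tilde z_j$. We have $\min(\varphi,2\pi-\varphi)=O(\sqrt{r_\beta})$ and $c\beta=O(\varepsilon^3)$. Bounded $\tilde p_j$ therefore implies
$$z_j=O(\varepsilon^2),\qquad y_j=O(\varepsilon^3+c\sqrt{r_\beta}). \tag{17}$$

*Eliminating the radius.* For a finite interval $\mathcal B$ of sites, let $H_{\mathcal B}$ be the sum of the terms of $H$ that involve only sites of $\mathcal B$. It obeys
$$\frac{dH_{\mathcal B}}{d\tau}=\sum_{j\in\mathcal B}\nabla_jH_{\mathcal B}\cdot\big[-\gamma z_j-i\nabla_j(H-H_{\mathcal B})+\rho_j\big], \tag{18}$$
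where the dot is the scalar product in the plane. Take $\mathcal B=[-2d,2d]$ and $\mathcal E=72H_{\mathcal B}/\varepsilon^6$.

Suppose that $\mathcal E$ and the $\tilde p_j$ are bounded and that $|r-r_\beta|\le r_\beta/10$. By (9) and (17),
$$r^2\Psi(r,\varphi)=O\big(\varepsilon^2r^2+cr^2+c\varepsilon^2r+\varepsilon^6+c^2r_\beta\big)=O(\varepsilon^2r^2).$$
On this disc $\Psi=-(r-r_\beta)[1+(r-r_\beta)/4+O(\beta)]$. These estimates also hold for complex $r$, with $(\mathcal E,\tilde p,k)$ in complex neighborhoods of fixed size. For large $M$, Rouché's theorem then determines $r$ uniquely as a holomorphic function of $(\mathcal E,\tilde p,k)$. Since $d\varphi/d\tau=-r^{-1}\partial_rH+O(|\rho_0|/r)$, we obtain
$$r=r_\beta+O(\varepsilon^2),\qquad d\varphi/d\tau=\Omega+O(\varepsilon^2). \tag{19}$$

*The reduced equations.* The coupling force on a site $j\neq0$ is $cg_j(r_\beta e^{i\varphi})+O(c\varepsilon^2)$. By (19), so is $d(cb_j)/d\tau$. Hence
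$$d\tilde z_j/d\tau=-i\nabla h(z_j)+O(c\varepsilon^2).$$
By (17), $\partial_xh=O(\varepsilon^4)$ and $\partial_yh=O(\varepsilon^3+c\sqrt{r_\beta})$ at $z_j$. Thus $d\tilde p_j/d\tau=O(\varepsilon+\beta\sqrt{r_\beta})$.

In (18), the middle term occurs only for $|j|>d$, where it is $O(\varepsilon^3\cdot c\varepsilon^2)$. The friction term of site 0 is $-\gamma r\partial_rH$, which equals $\gamma r^2d\varphi/d\tau$ up to a contribution from $\rho$. All remaining terms are $O(\varepsilon^8)$. Friction therefore increases the rotating-frame energy along the loop:
$$\frac{d\mathcal E}{d\tau}=\frac G{12\pi}r^2\frac{d\varphi}{d\tau}+O(\varepsilon).$$
Dividing by $d\varphi/d\tau$ gives
$$\left|\frac{d\tilde p_j}{d\varphi}\right|+\left|\frac{ds}{d\varphi}\right|+\left|\frac{d\mathcal E}{d\varphi}-\frac{Gr_\beta^2}{12\pi}\right|\le K\chi(\varphi),\qquad \chi=\frac\varepsilon{r_\beta}+\frac\beta{\sqrt{r_\beta}}. \tag{20}$$
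Over the stage,
$$\int\chi\,d\varphi=O\big(M^{-1}+\beta|\log\beta|\big)=o(1).$$
The variables thus remain bounded, which justifies the assumption made above by continuation in $\varphi$. By (11), the stage changes $\mathcal E$ by $G+o(1)$, and changes $s$ and each $\tilde p_j$ by $o(1)$.

*Derivatives.* First omit $\rho$. Each component of the reduced field depends on the sites within distance $d$ and on finitely many central variables, namely $\mathcal E$, $k$, and $\tilde p_l$ with $|l|\le3d$. The bound (20) holds on fixed complex neighborhoods. For $|j|>3d$ it improves to $K\chi\max_{|l-j|\le d}|p_l|$.

Cauchy's estimates now bound every entry of the Jacobian by $K\chi$. They bound the dependence of a distant site $j$ on the central variables by $K\chi\Lambda^{-j}$, because $\|\tilde p\|$ stays bounded. The Jacobian therefore has norm at most $K\chi$ in $\|\cdot\|$.

The remainder $\rho$ is local and $O(\varepsilon^{12})$. Rescaling and one derivative in $s$ cost at most a factor $\varepsilon^{-9}$ relative to $\chi$, so restoring $\rho$ preserves the bound. By Gronwall's inequality, the derivative of the stage in the variables $(s,\mathcal E,\tilde p,k)$ is the identity plus $o(1)$.

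*The endpoints.* At the start, $cb_j=O(cM\varepsilon)=o(\varepsilon^3)$, so $p_j=\tilde p_j+o(1)$. At the end, (16) and $24\pi\beta c/\varepsilon^3=k$ give
$$p_{\pm1}=\tilde p_{\pm1}+\kappa+o(1),\qquad p_j=\tilde p_j+o(1)\quad(|j|\ge2).$$
These corrections vanish for $|j|>d$. At both ends, (12) gives $\mathcal E=\sum_{\mathcal B}e(p_j)+O_M(\beta)$. All these relations hold with first derivatives.

The loop stage thus kicks the sites $\pm1$ by $\kappa$ and raises $\sum_{\mathcal B} e$ by $G$, up to $o(1)$ in $C^1$. Composing with the slow stage yields (13) and proves Lemma 1.

## IV. MOBILE BREATHERS

### A. Construction and control of the wake

The set $\mathcal D$ need not be invariant. In the wake the coupling is much stronger than the damping, so energy could accumulate on one site and launch a second excursion. We first suppress this possibility by a cutoff, and then show that the cutoff does not act on the fixed point.

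Let $P$ project each $p_j$ with $j<0$ radially onto the disc $|p_j|\le1/4$. It does not increase distances, and it fixes $p^*(k)$. By (15) and Lemma 1, the map $PQ(\sigma,\cdot,k)$ is a contraction of $\mathcal D$ into itself. Its unique fixed point $p=p(\sigma,k)$ satisfies
$$\|p-p^*(k)\|+\|Q(p)-p^*(k)\|=o(1).$$

We claim that $|Q_j(p)|<1/5$ for all $j<0$. Put $m=d+1$. The claim holds for $-m\le j<0$, because $|p_j^*|^2\le3G<3/100$. Suppose it holds for $-n<j<0$, with $n>m$. Then $Q_j=p_j$ at those sites.

Apply (18) during the step to $\mathcal B=[-n+1,-m]$, in the initial labels. Its three terms are estimated as follows, uniformly in $n$:

- By (12) and (14), friction contributes at most $-\frac1{200}\gamma\varepsilon^6\sum_{\mathcal B}|p_j|^2$.
- The middle term acts only near the two ends of $\mathcal B$ and is $O(c\varepsilon^5)=O(\beta\varepsilon^7)$.
- By locality, the last term is at most $K\varepsilon^{15}(1+\sum_{\mathcal B}|p_j|^2)$.

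The step lasts $O(1/\varepsilon)$ in $\tau$, and $\gamma\varepsilon^6\gg\varepsilon^{15}$. Therefore
$$\Delta H_{\mathcal B}+\frac{\gamma\varepsilon^6}{300}\int\sum_{\mathcal B}|p_j|^2d\tau\le K\beta\varepsilon^6. \tag{21}$$

The block starts as $(p_{-n+1},\dots,p_{-m})$ and ends as $(Q_{-n},p_{-n+1},\dots,p_{-m-1})$. All interior terms of its energy cancel exactly, leaving
$$\Delta H_{\mathcal B}=\frac{\varepsilon^6}{72}\big[e(Q_{-n})-e(p_{-m})+O(\beta)\big].$$
Thus $e(Q_{-n})\le G+o(1)$, uniformly in $n$. Lemma 1 gives $|Q_{-n}|\le1/2$, so (14) gives $|Q_{-n}|<1/5$. This completes the induction, and hence
$$Q(\sigma,p(\sigma,k),k)=p(\sigma,k). \tag{22}$$

Letting $n\to\infty$ in (21) gives $\int\sum_{j\le-m}|p_j|^2d\tau<\infty$. Time derivatives are uniformly bounded, so $z_j\to0$ as $j\to-\infty$, uniformly during the step. Ahead of the breather, $z_j=O(\Lambda^{-j})$.

### B. Tail analysis

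Here $\beta$ and $M$ are fixed. Let $\mathcal F_0$ be the evolution of (7) linearized at $z=0$, over the time interval of the step, followed by the shift.

The quadratic part of $H$ is $H_2=(\varepsilon^6/144)[1+O(\beta)]\sum|p_j|^2$. Along the linearized flow,
$$dH_2/d\tau=-2\gamma H_2+O(\varepsilon^{15})\sum|p_j|^2\le-\gamma H_2 .$$
So $\mathcal F_0$ has spectral radius less than one on $\ell^2$. It is a convolution whose kernel decays faster than any exponential. By Wiener's lemma it has the same spectrum on $\ell^\infty$.

By continuity, its spectral radius is still less than one with the weight $e^{-\xi j}$, for some $\xi>0$ uniform in $\sigma$ and $k$. In $\|\cdot\|$ its norm is at most $[1+O(\beta)]/\Lambda$, since the linearized flow is a sitewise rotation up to $O(\beta)$. Hence $\mathcal F_0$ has spectral radius less than one on both spaces
$$\mathcal X_0=\ell^\infty,\qquad \mathcal X_1=\{v:\ \sup_j\max(e^{-\xi j},\Lambda^j)|v_j|<\infty\}.$$

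Let $V$ be the vector field of (7), and let $z(\tau)$ be the solution given by (22).

**Lemma 2.** *Let $\mathcal A(\tau)$ be either $DV(z)$ or $\int_0^1DV(t'z)\,dt'$. Let $\mathcal F$ be the evolution of $dv/d\tau=\mathcal Av$ over the step, followed by the shift. Then $\mathcal F=\mathcal F'+\mathcal K$, where $\mathcal F'$ has spectral radius less than one on both spaces and $\mathcal K:\mathcal X_0\to\mathcal X_1$ is compact. Consequently, if $|\lambda|\ge1$, $v\in\mathcal X_0$ and $(\lambda-\mathcal F)v\in\mathcal X_1$, then $v\in\mathcal X_1$.*

*Proof.* Replace the rows $|j|\le n$ of $\mathcal A$ by those of $DV(0)$, and let $\mathcal F'$ be the resulting operator. Since $V$ is local and $z_j\to0$ at both ends, $\mathcal F'\to\mathcal F_0$ in both operator norms as $n\to\infty$. Fix a large $n$.

The difference between the two coefficient matrices has finitely many nonzero rows. Duhamel's formula therefore writes $\mathcal K$ as an integral of finite-rank operators from $\mathcal X_0$ to $\mathcal X_1$. Finally,
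$$v=(\lambda-\mathcal F')^{-1}[\mathcal Kv+(\lambda-\mathcal F)v],$$
and the Neumann series converges in both spaces. ∎

With the second choice of $\mathcal A$, Eq. (22) says that the initial state $z$ satisfies $\mathcal Fz=z$. Hence $z\in\mathcal X_1$, and both tails decay exponentially.

With the first choice, $D_pQ$ is obtained from $\mathcal F$ by restricting to the section and projecting along the flow. These are finite-rank modifications, so $1-D_pQ$ is Fredholm of index zero in $\mathcal X_1$. It is injective because $\|D_pQ\|<1$. The implicit function theorem and the uniqueness in $\mathcal D$ now show that $p(\sigma,k)$ is smooth, with values in $\mathcal X_1$.

### C. Locking to the force

Let $\Theta(\sigma,k)=T(\sigma,p(\sigma,k),k)$. It is smooth and $s_b$-periodic in $\sigma$. Differentiating (22) gives
$$\partial_kp=(1-D_pQ)^{-1}\partial_kQ .$$
By Lemma 1, replacing $Q$ by $Q^0$ here causes an error $o(1)$. In (13) the sites $j\ge1$ form a closed subsystem, with fixed point $p_1=\kappa$ and $p_j=0$ for $j\geq2$. Hence $\partial_kp_1=(0,1)+o(1)$, and
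$$\Theta=T_0(k)+o(1),\qquad \partial_k\Theta=T_0'(k)+o(1)<0 .$$

The choice of $\beta$ in the theorem gives $qs_b=T_0(k_0)/\omega$. For each $\sigma$, the equation
$$\Theta(\sigma,k)=qs_b \tag{23}$$
therefore has a unique solution $k(\sigma)=k_0+o(1)$ in $J$. This solution is smooth and periodic in $\sigma$.

When (23) holds, the step lasts exactly $q$ periods of the force and reproduces the state one site further on. Repeating it forward and backward gives a solution for all times. The changes of variables are local and periodic, so this solution is a $q$-locked mobile breather of (1).

Let $M$ grow sufficiently slowly with $q$. Then (6), $\delta=3+O(\beta)$ and $f=2+O(\beta)$ give (3). Outside its loop stage, each site has $z_j=o(1)$. During that stage, $\varphi$ increases and (19) gives
$$r=2(1-\cos\varphi)+O(\beta),\qquad d\varphi/d\tau=2(1-\cos\varphi)+O(\beta).$$
So $z_j$ converges uniformly to the cardioid solution, centered at the time $t_j$ at which $\varphi=\pi$. This proves (4), and part (a) holds for every $\sigma$.

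## V. STABILITY ANALYSIS

### A. Floquet multipliers

Let $\Pi$ be the evolution from time $\sigma$ over $q$ periods, followed by the shift. The breather is a fixed point of $\Pi$, and $D\Pi$ is the operator $\mathcal F$ of Lemma 2 with $\mathcal A=DV(z)$. On either space, its spectrum in $|\lambda|\ge1$ consists of finitely many isolated eigenvalues, whose generalized eigenvectors lie in $\mathcal X_1$. These vectors have finite norm $\|\cdot\|$, so we may locate the eigenvalues in that norm.

Assign to each nearby state the time and the point at which its trajectory meets the incoming section. This local diffeomorphism conjugates $\Pi$ to
$$S(\sigma,p)=(\sigma+T-qs_b,\ Q).$$
For $|\lambda|\ge(1+L)/2$, the operator $\lambda-D_pQ$ has a uniformly bounded inverse. Eliminating the $p$ component shows that the eigenvalues of $DS$ in this region, with their multiplicities, are the roots of
$$\lambda-1=\psi(\lambda),\qquad \psi(\lambda)=\partial_\sigma T+D_pT\,(\lambda-D_pQ)^{-1}\partial_\sigma Q .$$

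The limit map does not depend on $\sigma$, so Lemma 1 gives $\psi=o(1)$. By Rouché's theorem there is exactly one root $\lambda_0$. It is simple, real and close to 1. Moreover $\psi(1)=\partial_\sigma\Theta$, and $\psi'=o(1)$ near 1. Thus
$$\lambda_0-1=[1+o(1)]\,\partial_\sigma\Theta .$$
By (23) and $\partial_k\Theta<0$, this quantity has the sign of $k'(\sigma)$.

### B. Nonlinear stability and persistence

The uniform solution is linearly stable by Sec. IV B, so it continues to nearby values of $(\alpha,F,\omega,C)$. Use $u-u_\infty$ as unknown and the phase of the force as time. Then $\Pi$ and $S$ depend smoothly on all four parameters, in both $\mathcal X_0$ and $\mathcal X_1$. There are two cases.

*(i) The function $k(\sigma)$ is not constant.* Since it is periodic, we can choose $\sigma$ with $k'(\sigma)<0$. Then $D\Pi$ has spectral radius less than one on both spaces, and the breather is exponentially asymptotically stable. By the implicit function theorem it persists for all nearby parameters, and it remains localized, stable and $q$-locked. This gives (b) and (c).

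*(ii) The function $k(\sigma)$ is constant.* Then the points $(\sigma,p(\sigma,k))$, with $\sigma$ taken modulo $s_b$, form a smooth circle of fixed points of a single map $S$. At each of them the eigenvalue 1 is simple and corresponds to the tangent direction. The rest of the spectrum lies strictly inside the unit circle.

We use the theorem on normally hyperbolic manifolds in Banach spaces [15], in the following special case. A circle of fixed points with these properties is stable, and each nearby orbit converges exponentially to an orbit on it. Every smooth map sufficiently close in $C^1$ has a locally unique nearby invariant circle with the same attraction property.

The first assertion gives (b). For (c), apply the second in both spaces. The two circles coincide by uniqueness, so the attracting circle is bounded in $\mathcal X_1$. On it, the perturbed map is an orientation-preserving homeomorphism close to the identity. By the existence of its rotation number, the starting time of the $n$th step differs from $n/v_b$ by a bounded amount. Here $v_b$ is the same for all orbits and is close to $1/qt_b$. Every orbit on the circle therefore satisfies (2), and by compactness it stays away from $u_\infty$. This proves (c) and completes the proof of the theorem. ∎

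## VI. DISCUSSION AND CONCLUSIONS

We have proved that the infinite Frenkel–Kontorova chain, with symmetric coupling and a uniform sinusoidal force, has exponentially localized mobile attractors on a nonempty open set of parameters. This set accumulates at $C=\alpha=F=0$, $\omega=1$. Stable locked breathers occur with every velocity $1/qt_b$ for large $q$, and reflection gives the opposite velocities. The lower limit $C\approx0.5$ seen in Refs. [4,6] is therefore a feature of the parameters explored there, and is not a limit of the model.

The mechanism differs from the depinning of a static breather described in Ref. [4]. Near the fold, a small kick sends an oscillator around a large loop. By time reversal, the same kick can stop an oscillator that is returning from that loop. In the rotating frame, friction adds the energy $G$ on each loop, and the stopped oscillator keeps the excess as a phonon wake. The balance $R(E_*)=G$ is stable because $0<R'(E_*)<1$.

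The proof is asymptotic and does not reach the parameter values simulated in Ref. [4]. Our breathers are also more strongly modulated than those: the large excursion lasts a time of order $\beta^{-1}$, out of a time of order $\beta^{-3}$ per site. We have not estimated the sizes of the basins or of the parameter neighborhoods. Nor have we excluded case (ii), so we claim an open plateau of exactly locked velocity only in case (i). Existence, stability and persistence of mobile breathers hold in both cases.
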